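\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{q}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{point}[thm]{}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\rdown}[1]{\lfloor{#1}\rfloor}

\begin{document}
\title[Degenerations and valuations]{Degenerations of Rationally Connected Varieties and Divisorial Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hogadi and Xu that, in characteristic zero, every fibre of a rationally connected fibration over a $klt$ base contains a geometrically irreducible rationally connected subvariety.
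\end{abstract}

\maketitle

\section{Introduction}

\noindent All fields in this paper have characteristic zero. A {\it variety} over a field $k$ is an integral separated $k$-scheme of finite type. A proper $k$-variety is {\it rationally connected} if it is geometrically integral and, over an uncountable algebraically closed extension of $k$, any two of its points lie in the image of a morphism from ${\mathbb P}^1$. In particular $\Spec k$ is rationally connected. This property can be lost in a degeneration. The real conics $x^2+y^2=tz^2$ degenerate at $t=0$ to two conjugate lines, and the only geometrically irreducible subvariety of that fibre is the point where the lines meet. The following question from \cite{Kol07} asks whether at least this much always survives.

\begin{q}{\rm (Koll\'ar)}
Must a degenerate fibre in a family of rationally connected varieties contain a rationally connected subvariety defined over its ground field?
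\end{q}

\noindent Koll\'ar \cite{Kol07} found a geometrically irreducible subvariety when the general fibre is Fano. Starr \cite{St06} found one for rationally connected fibres when the ground field contains an algebraically closed field. The full answer is due to Hogadi and Xu (\cite{HX09}, 1.2), and our purpose is to give a simpler proof of it. We allow a boundary on the base, so the statement includes (\cite{HX09}, 1.3) as well.

\begin{thm}{\rm (Hogadi--Xu)}\label{main}
Let $(C,\Delta)$ be a $klt$ pair over $k$, and let $\pi:X\to C$ be a dominant proper morphism of $k$-varieties whose generic fibre is rationally connected. Then for every point $0\in C$, closed or not, $\pi^{-1}(0)$ contains a closed $k(0)$-subvariety which is geometrically irreducible and rationally connected.
\end{thm}

\noindent We obtain the subvariety as the centre of a valuation.

\begin{defn}
A finitely generated field extension $L/K$ is {\it rationally connected} if $L$ is the function field of a proper rationally connected $K$-variety. In that case $K$ is algebraically closed in $L$. If $K$ is finitely generated over $k$, a {\it divisorial ring} of $K$ is a discrete valuation ring, essentially of finite type over $k$, with fraction field $K$.
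\end{defn}

\noindent Theorem (\ref{main}) follows from the next two statements and the valuative criterion of properness. The first concerns only the generic fibre, and the second only the base.

\begin{thm}\label{dvr}
Let $R$ be a divisorial ring of $K$ and let $L/K$ be rationally connected. Then $R$ is dominated by a divisorial ring of $L$ whose residue field is rationally connected over that of $R$.
\end{thm}

\begin{thm}\label{klt}
Let $(C,\Delta)$ be a $klt$ pair and let $0\in C$ be a point other than the generic point. Then $\sO_{C,0}$ is dominated by a divisorial ring of $k(C)$ whose residue field is rationally connected over $k(0)$.
\end{thm}

\noindent The simplification lies in the proof of (\ref{dvr}). A minimal model program over $R$ ends with a Mori fibre space. If its base is $\Spec R$, the special fibre is irreducible and log Fano, and we are done. Otherwise it cuts $L/K$ into two smaller rationally connected extensions, and we apply induction to {\it both}. This is possible because the output of (\ref{dvr}), a divisorial ring, is of the same kind as its input.\\

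\noindent In \cite{HX09} induction is applied only to the base of the Mori fibre space. The subvariety found there must then be lifted. This requires a theorem on log Fano fibrations over $klt$ bases, proved with the extension theorem and the uniruledness criterion of Hacon and McKernan. It also requires control of the singularities of the base, obtained from Kawamata's canonical bundle formula. Shorter treatments of the log Fano case were given later, by minimal log canonical centres (\cite{PS16}, Lemma 3.4) and by Koll\'ar components (\cite{Xu14}, Remark 1). Over ${\mathbb C}$, finer results on the components and strata of the fibres are proved in \cite{dFKX17}, \cite{BF19} and \cite{Bu26} by following the dual complex through the program. The proof below has no separate step for log Fano fibrations, uses nothing about the singularities of the base of the Mori fibre space, and follows no subvarieties through flips. It rests on three general theorems, from \cite{GHS03}, \cite{Zh06} and \cite{BCHM10}, all of which are already quoted as background in \cite{HX09}.\\

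\noindent Two parts of the argument come from earlier work. The choice of program, and the observation that relative Picard number one forces an irreducible $klt$ special fibre, occur in (\cite{HX09}, Sections 4 and 5), where the latter is used for fibres of dimension at most three; see also the proof of (\cite{dFKX17}, Theorem 41). The divisor in (\ref{klt}) is that of a $plt$ blow-up (\cite{Pr00}, \cite{Ku01}), also called a Koll\'ar component. We construct it in full. The construction is that of (\cite{Xu14}, Lemma 1), with the perturbation of coefficients used in \cite{Kol07}, arranged so that one log canonical model suffices.\\

\noindent Section \ref{known} states the results we quote. Section \ref{fibre} contains two short lemmas on $plt$ pairs. In Section \ref{induction} we prove (\ref{dvr}) and deduce (\ref{main}), assuming (\ref{klt}), which is proved in Section \ref{point}.

\section{Review of known results}\label{known}

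\noindent We use the terminology of \cite{KM98}. Boundaries are effective $\Q$-divisors. Prime divisors, $\Q$-factoriality and Picard numbers are taken over the ground field, not over its algebraic closure. The components of a simple normal crossing ($snc$) divisor are required to be smooth.\\

\noindent On a smooth projective variety, if two general geometric points can be joined by a rational curve then any two can (\cite{Kol96}, IV.3.9). By resolution of singularities, it follows that a proper variety which is the target of a dominant rational map from a rationally connected variety is rationally connected. This gives part (1) of the next statement. Part (2) is (\cite{GHS03}, Corollary 1.3), applied to a morphism between smooth projective models.

\begin{thm}\label{tower}
Let $K\subset K'\subset L$ be finitely generated extensions.
\begin{enumerate}
\item If $L/K$ is rationally connected, so is $K'/K$, and so is every proper $K$-variety with function field $K'$.
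\item If $K'/K$ and $L/K'$ are rationally connected, so is $L/K$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{Zh06}, Theorem 1]\label{zhang}
Let $(V,B)$ be a projective $klt$ pair over a field $K$, with $H^0(V,\sO_V)=K$ and $-(K_V+B)$ ample. Then $V$ is rationally connected.
\end{thm}

\noindent Here $V$ is geometrically normal and geometrically connected, hence geometrically integral. So both (\ref{tower}) and (\ref{zhang}) are statements about varieties over $\overline{K}$, and they follow from the complex case by the Lefschetz principle.

\begin{thm}[Adjunction; \cite{KM98}, 5.51 and \cite{Kol13}, Section 4.1]\label{adj}
Let $(Y,\Theta)$ be a $plt$ pair such that $E=\rdown{\Theta}$ is a prime divisor. Then $E$ is normal, and $(K_Y+\Theta)|_E\sim_\Q K_E+B$ for a $klt$ pair $(E,B)$.
\end{thm}

\noindent Let $\phi:Y\dashrightarrow Y'$ be a birational map of normal varieties projective over $S$, whose inverse contracts no divisor. Let $D$ be a $\Q$-Cartier $\Q$-divisor on $Y$. One calls $\phi$ {\it $D$-non-positive} if $\phi_*D$ is $\Q$-Cartier and
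$$p^*D-q^*\phi_*D\geq 0$$
on a common resolution $p:W\to Y$, $q:W\to Y'$. This depends only on the $\Q$-linear equivalence class of $D$ over $S$. For $D=K_Y+\Theta$ it says that no discrepancy decreases from $(Y,\Theta)$ to $(Y',\phi_*\Theta)$. A sequence of divisorial contractions and flips for $K_Y+\Theta$ has this property (\cite{KM98}, 3.38).

\begin{thm}[\cite{BCHM10}, 1.3.3 and 1.2]\label{mmp}
Let $(Y,\Theta)$ be a $\Q$-factorial $klt$ pair, projective over an affine $k$-variety $S$.
\begin{enumerate}
\item Suppose $K_Y+\Theta$ is not pseudo-effective over $S$. Then a finite sequence $\phi:Y\dashrightarrow Y'$ of divisorial contractions and flips for $K_Y+\Theta$ over $S$ leads to a Mori fibre space $h:Y'\to Z$ over $S$. That is, $(Y',\phi_*\Theta)$ is $\Q$-factorial and $klt$, $Z$ is normal and projective over $S$, $h_*\sO_{Y'}=\sO_Z$, $\dim Z<\dim Y'$, $\rho(Y'/Z)=1$, and $-(K_{Y'}+\phi_*\Theta)$ is $h$-ample.
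\item Suppose $K_Y+\Theta$ is big over $S$, which is automatic if $Y\to S$ is birational. Then there is a $(K_Y+\Theta)$-non-positive map $\phi:Y\dashrightarrow Y'$ over $S$ such that $K_{Y'}+\phi_*\Theta$ is ample over $S$.
\end{enumerate}
\end{thm}

\noindent As in \cite{HX09}, this is used over fields which need not be algebraically closed. For that setting see \cite{Pr21} or (\cite{LM22}, Theorems A and B). Finally we recall a standard change of ground field.

\begin{point}\label{closed}(Making a point closed) Let $0$ be a point of a $k$-variety $C$. Lift a transcendence basis of $k(0)/k$ to elements $t_1,\dots,t_r\in\sO_{C,0}$. Nonzero polynomials in the $t_i$ are units, so $k'=k(t_1,\dots,t_r)$ is contained in $\sO_{C,0}$, and $k(0)/k'$ is finite. Thus $\sO_{C,0}$ is the local ring of a closed point on an affine $k'$-variety, obtained by localizing an affine neighbourhood of $0$. Localization preserves the $klt$ condition, and a ring essentially of finite type over $k'$ is so over $k$. We may therefore assume in (\ref{klt}) that $C$ is affine and $0$ is closed, and in (\ref{dvr}) that $R$ is the local ring of a closed point on a smooth affine curve.
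\end{point}

\section{Irreducible Log Fano Fibres}\label{fibre}

\noindent In this section we record the two lemmas with which the proofs of both (\ref{dvr}) and (\ref{klt}) end.

\begin{lem}\label{plt}
Let $Y$ be smooth and let $\Theta$ be a boundary with $snc$ support such that $E=\rdown{\Theta}$ is a prime divisor. If $\phi:Y\dashrightarrow Y'$ is $(K_Y+\Theta)$-non-positive and does not contract $E$, then $(Y',\phi_*\Theta)$ is $plt$.
\end{lem}

\begin{proof}
Every prime divisor on or over $Y$, other than $E$, has discrepancy $>-1$ for $(Y,\Theta)$, and hence for $(Y',\phi_*\Theta)$. The divisor $E$ is not exceptional over $Y'$.
\end{proof}

\begin{lem}\label{fano}
Let $f:Y\to S$ be a projective morphism of normal varieties with $f_*\sO_Y=\sO_S$. Suppose that the fibre over a closed point $s$ is supported on a prime divisor $E$, and that there is a $plt$ pair $(Y,\Theta)$ with $\rdown{\Theta}=E$ and $-(K_Y+\Theta)$ ample over $S$. Then the divisorial ring $\sO_{Y,E}$ dominates $\sO_{S,s}$, and its residue field $k(E)$ is rationally connected over $k(s)$.
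\end{lem}

\begin{proof}
Domination holds because $f(E)=s$. By Zariski's connectedness theorem, the projective $k(s)$-variety $E$ is geometrically connected, so $H^0(E,\sO_E)=k(s)$. By (\ref{adj}) there is a $klt$ pair $(E,B)$ with $-(K_E+B)$ ample. Now apply (\ref{zhang}).
\end{proof}

\section{Extension of Valuations and the Minimal Model Program}\label{induction}

\noindent In this section we prove (\ref{dvr}) and then (\ref{main}).

\begin{proof}[Proof of (\ref{dvr})]
We use induction on $n=\trdeg(L/K)$, for all $k$, $K$, $R$ and $L$ at once. If $n=0$ then $L=K$ and we take $R$ itself. Let $n>0$.

By (\ref{closed}) we may assume $R=\sO_{S,s}$, where $s$ is a closed point of a smooth affine curve $S$. By resolution of singularities there is a smooth variety $Y$ with function field $L$, and a projective morphism $f:Y\to S$ inducing $K\subset L$, such that $F=(f^*s)_{\rm red}$ is $snc$. For small rational $\epsilon>0$ the pair $(Y,F-\epsilon f^*s)$ is $klt$. The geometric generic fibre of $f$ is covered by free rational curves, on which $K_Y$ is negative. So $K_Y+F-\epsilon f^*s$ is not pseudo-effective over $S$, and (\ref{mmp}(1)) gives
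$$Y\stackrel{\phi}{\dashrightarrow}Y'\stackrel{h}{\longrightarrow}Z\longrightarrow S,\qquad 1\leq\dim Z\leq n.$$
Put $F'=\phi_*F$; this is the reduced fibre of $Y'$ over $s$. The pull-back of $s$ is numerically trivial over $S$. Hence the steps of $\phi$ are also divisorial contractions and flips for $K_Y+F$, and $-(K_{Y'}+F')$ is $h$-ample.\\

\noindent {\it Case (1): $\dim Z\geq2$.} Put $K'=k(Z)$, so that $K\subset K'\subset L$ and both extensions have transcendence degree less than $n$. The extension $K'/K$ is rationally connected by (\ref{tower}(1)). The generic fibre of $h$ is disjoint from $F'$, so it is $klt$ with ample anticanonical class. Thus $L/K'$ is rationally connected by (\ref{zhang}).

By induction, $R$ is dominated by a divisorial ring $R'$ of $K'$ with rationally connected residue extension. By induction again, $R'$ is dominated by a divisorial ring $R''$ of $L$ with rationally connected residue extension. By (\ref{tower}(2)), $R''$ is the ring we want.\\

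\noindent {\it Case (2): $\dim Z=1$.} Since $K$ is algebraically closed in $L$, we have $Z=S$ and so $\rho(Y'/S)=1$. Let $E'$ be a component of $F'$. It is $\Q$-Cartier and has degree zero on the curves in the other closed fibres, hence on all curves contracted by $h$. If the connected fibre $F'$ had a further component, it would contain a curve which meets $E'$ without lying in it, and $E'$ would have positive degree on that curve. Therefore $F'=E'$.

Let $E$ be the component of $F$ with $\phi_*E=E'$, and put
$$\Theta=E+(1-\delta)(F-E).$$
The map $\phi$ has finitely many steps, and the relative ampleness conditions defining each of them are open. So for small rational $\delta>0$ they are also divisorial contractions and flips for $K_Y+\Theta$. As $\phi_*\Theta=E'$, the pair $(Y',E')$ is $plt$ by (\ref{plt}). Since $-(K_{Y'}+E')$ is ample over $S$, (\ref{fano}) shows that $\sO_{Y',E'}$ is the ring we want.
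\end{proof}

\begin{rem}
The base of a Mori fibre space with terminal rationally connected total space can have ample canonical class; see Prokhorov's example in (\cite{HX09}, Section 5). So one cannot in general continue the program on $Z$. In Case (1) we keep only the field $k(Z)$, and each use of the induction hypothesis starts from a new smooth model.
\end{rem}

\begin{proof}[Proof of (\ref{main})]
If $0$ is the generic point of $C$, take the whole fibre. Otherwise apply (\ref{klt}), and then apply (\ref{dvr}) to the resulting ring and to $k(X)/k(C)$. By (\ref{tower}(2)) we get a divisorial ring $R$ of $k(X)$ which dominates $\sO_{C,0}$ and whose residue field $\kappa$ is rationally connected over $k(0)$.

Since $\pi$ is proper, the inclusion of the generic point of $X$ extends to a $C$-morphism $\Spec R\to X$. The closed point goes to a point $x\in\pi^{-1}(0)$ with
$$k(0)\subset k(x)\subset\kappa.$$
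The closure of $x$ in $\pi^{-1}(0)$ is a proper $k(0)$-variety with function field $k(x)$. By (\ref{tower}(1)) it is rationally connected, and in particular geometrically irreducible.
\end{proof}

\section{Rationally Connected Divisors over a $klt$ Point}\label{point}

\noindent It remains to prove (\ref{klt}). The proof does not use Section \ref{induction}.

\begin{proof}[Proof of (\ref{klt})]
By (\ref{closed}) we may assume that $C$ is affine and $0$ is closed. If $\dim C=1$ we take $\sO_{C,0}$ itself, so let $\dim C\geq2$.\\

\noindent {\it Step (1): choice of the divisor.} The point $0$ and the singular loci of $C$ and $\Supp\Delta$ form a closed set of codimension at least two. Take a log resolution $g:Y\to C$ of $(C,\Delta)$ which is a composite of blow-ups with centres lying over this set, beginning with the blow-up of $0$. A suitable positive combination $A$ of the total transforms of the exceptional divisors of these blow-ups is $g$-exceptional and has $-A$ ample. Also ${\mathfrak m}_0\sO_Y=\sO_Y(-M)$, where $M$ is effective with support $g^{-1}(0)$ and $-M$ is globally generated.

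Let $E_1,\dots,E_r$ be the $g$-exceptional prime divisors and let $\Delta_Y$ be the birational transform of $\Delta$. As $(C,\Delta)$ is $klt$,
\begin{equation}\tag{$*$}
K_Y+\Delta_Y+\sum_iE_i=g^*(K_C+\Delta)+\sum_ia_iE_i,\qquad a_i>0.
\end{equation}
Write $A+mM=\sum_ib_iE_i$. The negative of this divisor is ample for all $m\geq0$. For large $m$, the largest of the ratios $b_i/a_i$ is attained at a component of $M$, say $E_1$. Increase $b_1$ by a small rational number, so that ampleness is kept and the largest ratio is attained only at $E_1$. After multiplying all the $b_i$ by one positive rational number, we have
$$g(E_1)=0,\qquad -\sum_ib_iE_i\ \text{ is ample},\qquad b_1>a_1,\qquad b_i<a_i\ \ (i>1).$$

\noindent {\it Step (2): a log canonical model.} Let $H\sim_\Q-\sum_ib_iE_i$ be $1/l$ times a general very ample divisor, with $l\geq2$. Fix a rational $\delta$ with $0<\delta<1$ and $\delta<a_i-b_i$ for all $i>1$, and put
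$$\Theta=\Delta_Y+H+E_1+(1-\delta)\sum_{i>1}E_i.$$
By Bertini's theorem $\Theta$ is a boundary with $snc$ support and $\rdown{\Theta}=E_1$. By $(*)$, the divisor $K_Y+\Theta$ is $\Q$-linearly equivalent over $C$ to
$$D=-(b_1-a_1)E_1+\sum_{i>1}(a_i-b_i-\delta)E_i,$$
in which $E_1$ has negative coefficient and the other $E_i$ have positive coefficients.

For small rational $\epsilon>0$ the divisor $H+\epsilon E_1$ is ample. Replacing this part of $\Theta$ by a general $\Q$-linearly equivalent divisor shows that $\Theta$ is $\Q$-linearly equivalent to a $klt$ boundary. So (\ref{mmp}(2)) gives a projective birational morphism $g':Y'\to C$ and a $D$-non-positive map $\phi:Y\dashrightarrow Y'$ such that $\phi_*D$ is $g'$-ample.\\

\noindent {\it Step (3): its fibre over $0$.} The divisor $\phi_*D$ is $g'$-exceptional and $g'$-ample, so $\phi_*D\leq0$ by the negativity lemma (\cite{KM98}, 3.39). Hence $\phi$ contracts every $E_i$ with $i>1$. It does not contract $E_1$, for then $\phi_*D=0$, and non-positivity would give $D\geq0$. Thus $E'=\phi_*E_1$ is a $\Q$-Cartier prime divisor and $-E'$ is $g'$-ample.

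It follows that every curve contracted by $g'$ lies in $E'$. The fibre of $g'$ over $0$ is connected and contains $E'$, which has positive dimension. So the fibre is covered by curves, and its support is $E'$.

Put $\Delta'=\phi_*\Delta_Y$. Pushing $(*)$ forward gives
$$K_{Y'}+\Delta'+E'=(g')^*(K_C+\Delta)+a_1E',$$
so $-(K_{Y'}+\Delta'+E')$ is $\Q$-Cartier and $g'$-ample. By (\ref{plt}) the pair $(Y',\Delta'+\phi_*H+E')$ is $plt$, and therefore so is $(Y',\Delta'+E')$. Since $C$ is normal, $g'_*\sO_{Y'}=\sO_C$. By (\ref{fano}), $\sO_{Y',E'}$ is the ring we want.
\end{proof}

\end{document}
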